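\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\numberwithin{equation}{section}

\let\Re=\undefined
\DeclareMathOperator{\Re}{Re}
\let\Im=\undefined
\DeclareMathOperator{\Im}{Im}

\begin{document}
\title[Time-dependent friction and generic frequencies]{Asymptotic stability
under arbitrary time-dependent friction for almost every frequency}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study oscillators and wave equations with nonnegative friction that
has no regularity and no lower bound in time. For almost every
frequency, the classical necessary conditions for asymptotic stability
are shown to be sufficient, and the order of decay is found. It follows
that, for every positive nondecreasing unbounded $q$ and almost every
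$k$, all solutions of $x''+k^2qx=0$ tend to zero. We also obtain a
necessary and sufficient condition for energy decay of damped waves on
$\mathbb{R}^d$, and prove generic stability under localized friction
that is switched and moved in an arbitrary way.
\end{abstract}

\section{Introduction}

Let $b\geq 0$ be locally integrable on $[0,\infty)$ and put
$B(t)=\int_0^t b$. The energy $|y'|^2+k^2|y|^2$ of a solution to
\begin{equation}\label{osc}
y''+b(t)y'+k^2y=0,\quad k\in\mathbb{R}\setminus\{0\},
\end{equation}
does not increase. When does it tend to zero for every solution? The
friction can be too weak, or it can be so strong that the motion
freezes away from the equilibrium. To exclude these two effects one needs
\begin{equation}\label{smith}
B(\infty)=\infty,\qquad
\int_0^\infty\int_0^t e^{B(s)-B(t)}\,ds\,dt=\infty .
\end{equation}
Smith \cite{Smith} proved that \eqref{smith} is necessary and sufficient
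if $\inf b>0$. This lower bound was later relaxed to an averaged one
(see \cite{HKT} and its references). It cannot be dropped, because the
friction might act only at the moments when the velocity is almost zero.

The same resonance appears in the older problem of Biernacki. Here $q$
is positive, nondecreasing and unbounded, and one asks whether all
solutions of
\begin{equation}\label{bier}
x''+k^2q(t)x=0
\end{equation}
tend to zero. Milloux showed that one nontrivial solution always does
and that the others need not. The theorem of Armellini, Tonelli and
Sansone gives a positive answer when $\log q$ grows regularly (see
\cite[Chapter XIV]{Hartman}). Atkinson \cite{Atk} studied the set of
exceptional $k$ for a fixed $q$, allowing also an integrable perturbation
of the equation. He proved that this set is an additive group if the
jumps of $\log q$ are bounded. Elbert \cite{Elb} established the group
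property for step functions and gave an example in which the group
contains $\mathbb{Q}$. A measurable subgroup of $\mathbb{R}$ is either
null or the whole line. As far as we know, it has remained open whether
the second case can occur, that is, whether a single $q$ can be resonant
for every $k$.

For partial differential equations, the results known to us also need
structure in $t$. The theory of $u_{tt}-\Delta u+b(t)u_t=0$ on
$\mathbb{R}^d$ in \cite{W1,W2} assumes monotonicity and bounds on the
derivatives of $b$. The criteria for on--off friction in \cite{HMV,HST}
require it to be active enough on a sequence of time intervals that are
not too short. If the friction is also localized in space, even periodic
switching can fail to stabilize a string \cite{MV}.

We show that none of these assumptions is needed outside a set of
parameters of Lebesgue measure zero. In the second section we prove that
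\eqref{smith} is the exact criterion for \eqref{osc} at almost every $k$,
and we find the order of decay. The third section answers the question
about \eqref{bier}: the exceptional set is always null. In the fourth
section we show that \eqref{smith} is necessary and sufficient for energy
decay on $\mathbb{R}^d$, with no exceptional parameters, and we describe
all operators that can replace $-\Delta$ in this statement. The fifth
section treats the string and the Schr\"odinger equation on
$\mathbb{T}^d$ with localized friction, where the modes interact. Two
auxiliary lemmas are proved in the Appendix.

We write $X\lesssim Y$ if $X\leq CY$. In the second section and in the
Appendix the constants are absolute unless stated otherwise. The symbol
$\|\cdot\|$ denotes a Hilbert space norm or the corresponding operator
norm, and $|Z|$ is the Lebesgue measure of a set $Z$.

\section{The oscillator with arbitrary friction}

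To cover \eqref{osc} and \eqref{bier} together, consider the system
\begin{equation}\label{sys}
p'=ka(t)v,\qquad v'=-ka(t)p-b(t)v,
\end{equation}
where $a,b\geq 0$ are locally integrable. Equation \eqref{osc}
corresponds to $a=1$ and $(p,v)=(ky,y')$. Let $U(t,k)$ be the fundamental
matrix with $U(0,k)=I$. For real $k$ the evolution is contractive, so
$\|U(t,k)\|$ does not increase in $t$. Condition \eqref{smith} becomes
\begin{equation}\label{cond}
B(\infty)=\infty,\qquad
\int_0^\infty\int_0^t e^{B(s)-B(t)}a(s)a(t)\,ds\,dt=\infty .
\end{equation}

Assume that $B(\infty)=\infty$. As in \cite{HKT}, we cut the half-line
into intervals that carry one unit of friction each. For $n\geq0$ let
\[
t_n=\min\{t:B(t)=n\},\quad I_n=[t_n,t_{n+1}],\quad
\ell_n=\int_{I_n}a,\quad h_n=\min(\ell_n,1),
\]
and define
\[
\Lambda(t)=\sum_{n\geq1:\ t_{n+2}\leq t}h_n^2 .
\]
The double integral in \eqref{cond} is at least
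$(2e)^{-1}\sum\ell_n^2$ and at most
$\sum_{m\leq n}e^{m+1-n}\ell_m\ell_n\lesssim\sum\ell_n^2$. Hence it
diverges if and only if $\Lambda(t)\to\infty$.

\begin{theorem}\label{main}
Suppose $B(\infty)=\infty$. For all $t,\gamma>0$ and every interval $J$
of length one,
\begin{equation}\label{upper}
\int_J\|U(t,k)\|^\gamma\,dk\lesssim\bigl(\gamma\Lambda(t)\bigr)^{-1/2}.
\end{equation}
In the opposite direction,
\begin{equation}\label{lower}
\int_{\mathbb{R}}\frac{-\log\|U(t,k)\|}{1+k^4}\,dk\lesssim 1+\Lambda(t).
\end{equation}
\end{theorem}

Taking $\gamma=1/r$ in \eqref{upper}, we get
\begin{equation}\label{cheb}
\bigl|\{k\in J:-\log\|U(t,k)\|\leq r\}\bigr|
\lesssim\bigl(r/\Lambda(t)\bigr)^{1/2}.
\end{equation}
Together with \eqref{lower}, this shows that when $\Lambda(t)\geq1$ the
quantity $-\log\|U(t,k)\|$ is comparable to $\Lambda(t)$ outside a subset
of $J$ of small measure.

For $n\geq1$, let $\mu_n$ be the image of the probability measure
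$b(s)b(r)\,ds\,dr$ on $I_{n-1}\times I_{n+1}$ under the map
$(s,r)\mapsto\int_s^r a$. It does not depend on $k$ and is supported in
$[\ell_n,\infty)$. Therefore the measure
$\nu_t=\sum_{n\geq1:\,t_{n+2}\leq t}\mu_n$ satisfies
\begin{equation}\label{mass}
\int\min(\tau,1)^2\,d\nu_t(\tau)\geq\Lambda(t).
\end{equation}

\begin{lemma}\label{diss}
For every real $k$,
\[
\|U(t,k)\|\leq\exp\Bigl(-\frac1{25}\int\sin^2(k\tau)\,d\nu_t(\tau)\Bigr).
\]
\end{lemma}

\begin{proof}
The matrix $U$ is real, so it suffices to consider real nonzero
solutions. In the Pr\"ufer variables $p+iv=Re^{i\theta}$ we have
\[
(\log R)'=-b\sin^2\theta,\qquad \theta'=-ka-b\sin\theta\cos\theta .
\]
Put $d_n=\int_{I_n}b\sin^2\theta$. If $s\in I_{n-1}$ and $r\in I_{n+1}$,
then
\[
k\int_s^r a=\theta(s)-\theta(r)-\int_s^r b\sin\theta\cos\theta .
\]
The function $|\sin|$ is subadditive, and
$\int_{I_m}b|\sin\theta|\leq\sqrt{d_m}$ by Cauchy--Schwarz. Thus
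\[
\Bigl|\sin\Bigl(k\int_s^r a\Bigr)\Bigr|\leq
|\sin\theta(s)|+|\sin\theta(r)|+\sqrt{d_{n-1}}+\sqrt{d_n}+\sqrt{d_{n+1}} .
\]
Taking the norm in $L^2(b(s)b(r)\,ds\,dr)$ gives
\[
\Bigl(\int\sin^2(k\tau)\,d\mu_n\Bigr)^{1/2}\leq
2\sqrt{d_{n-1}}+\sqrt{d_n}+2\sqrt{d_{n+1}} .
\]
Now take the $\ell^2$ norm over those $n\geq1$ for which
$t_{n+2}\leq t$. We obtain
\[
\int\sin^2(k\tau)\,d\nu_t\leq25\int_0^t b\sin^2\theta
=25\log\frac{R(0)}{R(t)} .\qedhere
\]
\end{proof}

The bound \eqref{lower} comes from a trace formula. Fix $t$, let $(p,v)$
be the solution with initial value $(1,0)$, and set
$F(k)=p(t,k)+iv(t,k)$ for $k\in\mathbb{C}$.

\begin{lemma}\label{trace}
We have
\[
\frac6\pi\int_{\mathbb{R}}\frac{-\log|F(k)|}{(k^2+1)(k^2+4)}\,dk
=\log|F(2i)|-2\log|F(i)| .
\]
\end{lemma}

\begin{proof}
The function $F$ is entire of exponential type, and
$e^{-B(t)}\leq|F|\leq1$ on $\mathbb{R}$. From \eqref{sys},
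\[
\bigl(e^{B}\Im(\bar pv)\bigr)'=-(\Im k)\,ae^{B}(|p|^2+|v|^2).
\]
For $\Im k\geq0$ this gives $\Im(\bar pv)\leq0$, and then
$|F|^2=|p|^2+|v|^2-2\Im(\bar pv)>0$. An entire function of exponential
type that is bounded on $\mathbb{R}$ and has no zeros in the closed upper
half-plane satisfies
\[
\log|F(iy)|=cy+\frac y\pi\int_{\mathbb{R}}\frac{\log|F(k)|}{k^2+y^2}\,dk,
\quad y>0,
\]
with a real constant $c$ (see \cite[Chapter III]{Koosis}). Use $y=1$ and
$y=2$ to eliminate $c$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Estimate \eqref{upper} follows from Lemma \ref{diss}, \eqref{mass}, and
Lemma \ref{esseen} of the Appendix applied to $\gamma\nu_t/25$.

To prove \eqref{lower}, let $k=iy$ with $y>0$ and $w=iv$. Then $p'=yaw$
and $w'=yap-bw$, so $p\geq1$ and $w\geq0$. The ratio $m_y=w/p$ solves
\[
m_y'=ya(1-m_y^2)-bm_y,\qquad m_y(0)=0,
\]
and stays in $[0,1]$. Since
$\log F(iy)=y\int_0^t am_y+\log(1+m_y(t))$, we have
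\begin{equation}\label{ric}
\log F(2i)-2\log F(i)\leq\log2+2\int_0^t a(m_2-m_1).
\end{equation}
Put $x_n=m_2(t_n)$. The inequalities $m_2'\leq2a-bm_2$ and $m_2\leq1$
give
\begin{equation}\label{rec}
\max_{I_n}m_2\leq x_n+2\ell_n,\qquad x_{n+1}\leq e^{-1}x_n+2h_n .
\end{equation}
We claim that
\[
\int_{I_n}a\,(m_2-m_1)_+\leq h_n(x_n+2h_n).
\]
If $\ell_n\leq1$, this follows from the first bound in \eqref{rec}. If
$\ell_n>1$, use $m_2-m_1\leq1-m_1^2$ and
\[
\int_{I_n}a(1-m_1^2)=m_1(t_{n+1})-m_1(t_n)+\int_{I_n}bm_1\leq2 .
\]
Let $t\in I_N$. As $x_0=0$, the second bound in \eqref{rec} and Young's
inequality yield $\sum_{n\leq N}x_n^2\lesssim\sum_{n\leq N}h_n^2$. The
last sum is at most $\Lambda(t)+3$. So the right side of \eqref{ric} is
$\lesssim1+\Lambda(t)$. Finally, $|F(k)|\leq\|U(t,k)\|\leq1$ for real
$k$, and Lemma \ref{trace} gives \eqref{lower}.
\end{proof}

\begin{corollary}\label{ae}
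If \eqref{cond} holds, then $U(t,k)\to0$ for a.e.\ $k$. More precisely,
for every $\epsilon>0$ and a.e.\ $k$,
\[
\|U(t,k)\|\leq\exp\Bigl(-\frac{\Lambda(t)}{(\log\Lambda(t))^{2+\epsilon}}\Bigr)
\]
for all large $t$. If \eqref{cond} fails, there is no real $k$ for which
$U(t,k)\to0$.
\end{corollary}

\begin{proof}
Let $s_j$ be the first time when $\Lambda\geq2^j$. Apply \eqref{cheb}
with $t=s_j$ and $r=2^jj^{-2-\epsilon/2}$. The resulting bounds are
summable in $j$. By Borel--Cantelli and the monotonicity in $t$, for
a.e.\ $k$ and all large $j$,
\[
-\log\|U(t,k)\|\geq2^jj^{-2-\epsilon/2},\qquad s_j\leq t<s_{j+1}.
\]
On this interval $2^j\leq\Lambda(t)<2^{j+1}$, and the first statement
follows.

The second statement is classical, and we include the argument for later
use. If $B(\infty)<\infty$, then $\det U=e^{-B}$ does not tend to zero.
If the double integral converges, choose $t_*$ so that its part over
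$t_*<s<t$, multiplied by $k^2$, is at most $1/2$. The solution with
$(p,v)(t_*)=(1,0)$ has $|p|\leq1$ for $t\geq t_*$, and therefore
\begin{equation}\label{frozen}
p(t)=1-k^2\int_{t_*}^t\int_{t_*}^r e^{B(s)-B(r)}a(s)a(r)p(s)\,ds\,dr
\geq\frac12 .
\end{equation}
This finishes the proof.
\end{proof}

\section{The case of monotone stiffness}

We now turn to \eqref{bier}. No continuity of $q$ and no bound on its
jumps is assumed.

\begin{theorem}\label{ats}
Let $q:[0,\infty)\to(0,\infty)$ be nondecreasing and unbounded. There is
a set $Z\subset\mathbb{R}$ of measure zero such that, for every
$k\notin Z$ and every $g\in L^1(0,\infty)$, all solutions of
\[
x''+(k^2q+g\sqrt q\,)x=0
\]
satisfy $x\to0$ and $x'/\sqrt q\to0$ at infinity.
\end{theorem}

\begin{proof}
Let first $g=0$. Complete the graph of $\frac12\log q$ by vertical
segments at the jumps. Parametrize it as $(\xi(t),\eta(t))$, $t\geq0$,
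where $\xi,\eta$ are nondecreasing and Lipschitz, $\xi(0)=0$, and
$\xi'+\eta'=1$. Then $e^{2\eta}=q(\xi)$ a.e.\ on the set where
$\xi'>0$. The functions
\[
p=kx(\xi),\qquad v=e^{-\eta}x'(\xi)
\]
solve \eqref{sys} with $a=e^\eta\xi'$ and $b=\eta'$. Here
$B=\eta-\eta(0)\to\infty$, and the double integral in \eqref{cond} equals
\[
\int_0^\infty\int_0^t e^{2\eta(s)}\xi'(s)\xi'(t)\,ds\,dt
=\int_0^\infty\int_0^X q(Y)\,dY\,dX=\infty .
\]
By Corollary \ref{ae}, $U(t,k)\to0$ outside a null set $Z$, to which we
add the point $0$.

For general $g$, the equation for $v$ gets the extra term
$-k^{-1}g(\xi)\xi'p$, whose coefficient is integrable. The solutions are
bounded by Gronwall's inequality. Duhamel's formula on $[s,\infty)$ then
gives
\[
\limsup_{t\to\infty}|(p,v)(t)|\leq C\int_{\xi(s)}^\infty|g|
\]
with $C$ independent of $s$. Let $s\to\infty$.
\end{proof}

{\bf Remark.} The exceptional set can have Hausdorff dimension one. Let
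$q=e^{2n}$ on the $n$-th of consecutive intervals of lengths
$\pi2^{n^3}e^{-n}$. The $n$-th interval and the jump after it act on
$(p,v)$ by $D\mathcal{R}(\pi2^{n^3}k)$, where
$D=\mathrm{diag}(1,e^{-1})$ and $\mathcal{R}(\alpha)$ is the clockwise
rotation by $\alpha$. Suppose the binary digits of $k$ vanish in the
places $n^3+1,\dots,n^3+n$ for all $n$. Then these contractions differ
from $\pm D$ by $O(2^{-n})$, so their product does not tend to zero. The
prescribed places have density zero, so such $k$ form a set of dimension
one.

\section{The wave equation with time-dependent friction}

Let $L\geq0$ be an injective self-adjoint operator in a separable Hilbert
space $H\neq\{0\}$ and let $K=\sqrt L$. Consider
\begin{equation}\label{wave}
u''+b(t)u'+Lu=0,\qquad E(t)=\|Ku\|^2+\|u'\|^2 .
\end{equation}
The finite energy solutions are given by $(Ku,u')=U(t,K)(f_1,f_2)$ with
$f_1,f_2\in H$, where $U$ corresponds to $a=1$. We call $f\in H$
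{\it recurrent} if
\[
\liminf_{t\to\infty}\|e^{itK}f-f\|=0 .
\]
The absence of nonzero recurrent vectors is the property known in ergodic
theory as mild mixing. By the Riemann--Lebesgue lemma it holds whenever
$L$ has purely absolutely continuous spectrum, in particular for
$L=-\Delta$ on $\mathbb{R}^d$.

\begin{theorem}\label{wavethm}
Suppose there are no nonzero recurrent vectors. Then $E(t)\to0$ for every
finite energy solution of \eqref{wave} if and only if \eqref{smith}
holds. If a nonzero recurrent vector exists, there is a smooth $b\geq0$
satisfying \eqref{smith} for which the energy of some solution does not
tend to zero.
\end{theorem}

\begin{proof}
Assume \eqref{smith}. Put $\nu=\sum_{n\geq1}\mu_n$ and
$\rho(k)=\int\sin^2(k\tau)\,d\nu(\tau)$. By Lemma \ref{diss},
$U(t,k)\to0$ wherever $\rho(k)=\infty$. By dominated convergence, it is
enough to show that the spectral projection of $K$ vanishes on each set
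\[
S_j=\{k\in[j^{-1},j]:\rho(k)\leq j\}.
\]
Suppose $f\neq0$ lies in its range and let $m_f$ be the spectral measure
of $f$. The function
\[
\phi(\tau)=\int\sin^2(k\tau)\,dm_f(k)=\tfrac14\|e^{2i\tau K}f-f\|^2
\]
is continuous and is comparable to $\tau^2$ near zero. Since $f$ is not
recurrent, $\phi$ has no positive zeros and
$\liminf_{\tau\to\infty}\phi>0$. So $\phi(\tau)\geq c\min(\tau,1)^2$ with
$c>0$. Now \eqref{mass} leads to the contradiction
\[
j\|f\|^2\geq\int\rho\,dm_f=\int\phi\,d\nu\geq c\Lambda(\infty)=\infty .
\]

If $B(\infty)<\infty$, then $E(t)\geq e^{-2B(\infty)}E(0)$. If the double
integral in \eqref{smith} converges, take $f\neq0$ with bounded spectral
support. One $t_*$ in \eqref{frozen} serves all $k$ in this support, so
the solution with data $(f,0)$ at time $t_*$ has $E\geq\|f\|^2/4$.

Finally, let $f$ be a recurrent unit vector. The undamped solution $w$
with data $(f,0)$ has $w'=-\sin(tK)f$. We can choose successive bounded
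intervals $J_1,J_2,\dots$, at mutual distances at least one, such that
$\|w'\|\leq2^{-n-1}$ on $J_n$. Let $b$ be smooth, supported in their
union, with integral one over each of them. Then $\ell_n\geq1$ for
$n\geq1$, so \eqref{smith} holds. The function $w$ solves \eqref{wave}
with the right side $bw'$. By Duhamel's formula, it differs in the energy
norm from the damped solution with the same data by at most
$\int b\|w'\|\leq1/2$. That solution has $E\geq1/4$ for all $t$.
\end{proof}

The friction need not commute with the Laplacian.

\begin{corollary}
Let $c(t,x)$ be measurable and $C^{-1}b(t)\leq c(t,x)\leq Cb(t)$. The
energy of every finite energy solution of
\[
u_{tt}-\Delta u+c(t,x)u_t=0,\quad x\in\mathbb{R}^d,
\]
tends to zero if and only if \eqref{smith} holds.
\end{corollary}

\begin{proof}
Let $c_1,c_2$ be comparable coefficients, and let $u,w$ be the
corresponding solutions with the same data at time $s$. The difference
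$z=u-w$ solves $z_{tt}-\Delta z+c_2z_t=(c_2-c_1)u_t$. Completing the
square, we get
\[
E_z'\leq\int_{\{c_2>0\}}\frac{(c_2-c_1)^2}{2c_2}|u_t|^2\,dx
\lesssim\int c_1|u_t|^2\,dx=-\tfrac12E_u' .
\]
If all solutions with the coefficient $c_2$ decay, it follows that
$E_u(\infty)\lesssim E_u(s)-E_u(\infty)$. Letting $s\to\infty$ gives
$E_u(\infty)=0$. Apply this to $b$ and $c$ in both orders.
\end{proof}

{\bf Remark.} For $L=-\Delta$ on $\mathbb{R}^d$ and Schwartz data,
\eqref{upper} with $\gamma=2$ gives
\[
E(t)\leq C\Lambda(t)^{-1/2},
\]
where $C$ depends on the data but not on $b$. The exponent is optimal in
every dimension. Indeed, let $b=1/w_n$ on $[n-w_n,n]$, $n\geq1$, and
$b=0$ elsewhere. Then $\Lambda(N)\sim N$, and $U(N,k)$ differs from
$(D\mathcal{R}(k))^N$ by at most $2|k|\sum w_n$. Near $k=\pi$, the matrix
$D\mathcal{R}(k)$ has a simple eigenvalue $-1+O((k-\pi)^2)$, whose
spectral projection is close to $\mathrm{diag}(1,0)$. If $\sum w_n$ is
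small and $N$ is large, then $|U(N,k)(1,0)|\geq c>0$ for
$|k-\pi|\leq N^{-1/2}$. Thus $E(N)\gtrsim N^{-1/2}$ when $u_t(0)=0$ and
$\widehat{u(0)}$ does not vanish on the sphere $|\xi|=\pi$.

\section{The case of localized friction}

In this section the friction acts on a small region, which can be moved
and switched on and off in an arbitrary measurable way. We consider the
string
\begin{equation}\label{string}
u_{tt}-k^2u_{xx}+b(t)\sigma(t,x)^2u_t=0,\quad x\in X=(0,\pi),\quad
u(t,0)=u(t,\pi)=0,
\end{equation}
and the Schr\"odinger equation
\begin{equation}\label{schr}
u_t=ik\Delta u-b(t)\sigma(t,x)^2u,\quad
x\in X=(\mathbb{R}/2\pi\mathbb{Z})^d .
\end{equation}
The functions $b$ and $\sigma$ are measurable with values in $[0,1]$. We
assume that there are $\kappa>0$ and $s\in(0,1/2)$ such that
\begin{itemize}
\item[(a)] for every $t$, we have $\sigma(t,\cdot)\geq\kappa$ on some ball
of radius $\kappa$ contained in $X$;
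\item[(b)] multiplication by $\sigma(t,\cdot)$ is bounded on $H^s(X)$,
uniformly in $t$.
\end{itemize}
For example, $\sigma(t,\cdot)$ can be the indicator of a small ball of
fixed radius with an arbitrarily moving center. Property (b) for such
indicators is proved in \cite{Str}. Another example is any $\sigma$ that
is uniformly H\"older in $x$ and has $\sup_x\sigma(t,x)=1$.

\begin{theorem}\label{local}
If $\int_0^\infty b=\infty$, then for a.e.\ $k$ every finite energy
solution of \eqref{string} tends to zero in the energy norm, and every
$L^2$ solution of \eqref{schr} tends to zero in $L^2$. If
$\int_0^\infty b<\infty$, no nonzero solution does so for any $k\neq0$.
\end{theorem}

Exceptional values of $k$ do occur for the string \cite{MV}. We write
both equations as
\begin{equation}\label{abs}
f'=ikAf-b(t)\Sigma(t)^2f,\qquad 0\leq\Sigma(t)\leq I .
\end{equation}
For \eqref{schr}, $f=u$, $A=\Delta$, and $\Sigma$ is multiplication by
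$\sigma$. For \eqref{string}, $f=(k\sqrt{-\partial_x^2}\,u,u_t)$ and
$\Sigma(p,v)=(0,\sigma v)$, while $A$ has the eigenvectors
$(\sin jx,\pm i\sin jx)$ with eigenvalues $\pm j$, $j\geq1$. In both
cases $A$ is self-adjoint and has an orthonormal trigonometric eigenbasis
$\{e_j\}$ with {\it integer} eigenvalues $\lambda_j$. The mild solutions
satisfy
\begin{equation}\label{energy}
\|f(t)\|^2+2\int_0^t b\|\Sigma f\|^2=\|f(0)\|^2 .
\end{equation}
Let $P_N$ be the spectral projection of $A$ onto $[-N,N]$ and let
$Q_N=I-P_N$.

\begin{lemma}\label{minor}
There are $g,C_0>0$, a finite measurable partition
$\mathcal{T}_1,\dots,\mathcal{T}_{l_0}$ of $[0,\infty)$, and bounded
self-adjoint operators $G_1,\dots,G_{l_0}$ such that
\[
\Sigma(t)^2\geq G_l\ \text{ for }t\in\mathcal{T}_l,\qquad
\sup_i\sum_j|\langle G_le_j,e_i\rangle|\leq C_0,
\]
and $\langle G_lh,h\rangle\geq g\|h\|^2$ for every eigenvector $h$ of $A$.
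\end{lemma}

\begin{proof}
Choose finitely many balls $\omega_l\subset X$ of radius $\kappa/2$ so
that every ball from (a) contains one of them. Put $t$ into
$\mathcal{T}_l$ if $l$ is the first index with
$\sigma(t,\cdot)\geq\kappa$ a.e.\ on $\omega_l$. Fix $l$ and take a
continuous $\psi$, $0\leq\psi\leq\kappa^2$, which is supported in
$\omega_l$ and equals $\kappa^2$ on a smaller ball.

For every nonempty open $\omega\subset X$, all eigenfunctions $\varphi$
of the Laplacian satisfy
$\|\varphi\|_{L^2(\omega)}\geq c_\omega\|\varphi\|$ with $c_\omega>0$.
For $\sin jx$ this follows from the Riemann--Lebesgue lemma. On the torus
it is a special case of the observability of the Schr\"odinger group from
open sets \cite{AM}. Hence $\int\psi|\varphi|^2\geq c\|\varphi\|^2$ for
some $c>0$.

Choose a real trigonometric polynomial $\psi_l$ with
$\psi-c/2\leq\psi_l\leq\psi$, using only cosines for the string. Let
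$G_l$ be multiplication by $\psi_l$ on the torus, and let
$G_l(p,v)=(0,\psi_lv)$ for the string. Then $\Sigma(t)^2\geq G_l$ on
$\mathcal{T}_l$, and the bound on eigenvectors holds with $c/4$. Each row
of the matrix of $G_l$ has a bounded number of nonzero entries, and these
entries are uniformly bounded.
\end{proof}

The next lemma limits the speed at which a solution can escape to high
frequencies.

\begin{lemma}\label{tail}
If $f(0)$ is one of the vectors $e_j$, then
\[
\|Q_Nf(t)\|^2\leq C_1\,\frac{1+\sqrt{B(t)}}{\log N},\qquad N>1,
\]
where $C_1$ does not depend on $t$, $k$, $N$.
\end{lemma}

\begin{proof}
Let $W=\log(1+|A|)$. By (b), the operators $\Sigma(t)$ are uniformly
bounded on the domain of a positive power of $1+|A|$. The solution
therefore stays in this domain, and $e^{-ikAt}f(t)$ is locally absolutely
continuous there. By Lemma \ref{comm} of the Appendix, the commutators
$[\Sigma(t),W]=\Sigma(t)W-W\Sigma(t)$ are uniformly bounded. Since
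$W\geq0$ commutes with $A$ and $\|f\|\leq1$,
\[
\frac d{dt}\langle Wf,f\rangle
=-2b\langle\Sigma f,W\Sigma f\rangle
-2b\Re\langle\Sigma f,[\Sigma,W]f\rangle\leq Cb\|\Sigma f\| .
\]
By Cauchy--Schwarz and \eqref{energy},
$\int_0^t b\|\Sigma f\|\leq\sqrt{B(t)}$. It remains to use
$\langle Wf,f\rangle\geq\|Q_Nf\|^2\log N$.
\end{proof}

In the proof below we estimate oscillatory matrix elements by
Plancherel's identity in the coupling constant, at the cost of a
logarithmic sum over differences of eigenvalues. An estimate of this kind
appears in \cite[Lemma 2.1]{Den}. The comparison of damped and free
motion on a time interval is standard; see \cite{Har,HST}.

\begin{proof}[Proof of Theorem \ref{local}]
The second statement follows from $\|f(t)\|\geq e^{-B(t)}\|f(0)\|$. Let
$B(\infty)=\infty$. The propagators are contractions and the basis is
countable, so it is enough to treat one initial vector $f(0)=e_j$. Suppose
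the conclusion fails for it. Then there are $\delta>0$ and a set
$\mathcal{E}$ with $0<|\mathcal{E}|<\infty$ such that
$\|f(t,k)\|\geq\delta$ for all $t$ and all $k\in\mathcal{E}$. Put
$g_0=g/l_0$ and fix $\epsilon>0$ so small that
\[
c_0=\sqrt{g_0/2}\,(\delta-\epsilon)-\epsilon>0 .
\]

Let $M\geq1$ be a large number to be chosen later. For $n\geq1$ take
$s_n$ with $B(s_n)=Mn^2$, and define
\[
J_n=[s_n,s_{n+1}],\qquad M_n=\int_{J_n}b=M(2n+1),\qquad
\log N_n=2C_1\epsilon^{-2}\sqrt M\,n .
\]
Lemma \ref{tail} gives
\begin{equation}\label{split}
\|Q_{N_n}f(s_n)\|\leq\epsilon,\qquad
\|P_{N_n}f(s_n)\|\geq\delta-\epsilon,\qquad k\in\mathcal{E}.
\end{equation}
Choose $l=l(n)$ so that the integral of $b$ over $J_n\cap\mathcal{T}_l$
is at least $M_n/l_0$. Set
\[
\beta_n(\xi)=\int_{J_n\cap\mathcal{T}_l}b(t)e^{i\xi t}\,dt,\qquad
Z_n=\Bigl\{k\in\mathbb{R}:\max_{1\leq m\leq2N_n}|\beta_n(mk)|
>\frac{g_0M_n}{2C_0}\Bigr\},
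\]
where $m$ runs over integers. As $b^2\leq b$, Plancherel's identity gives
$\int_{\mathbb{R}}|\beta_n(mk)|^2\,dk\leq2\pi M_n/m$. Therefore
\[
|Z_n|\leq\frac{8\pi C_0^2}{g_0^2}\cdot\frac{1+\log(2N_n)}{M_n}
\leq\frac{C_2}{\sqrt M},
\]
with $C_2$ independent of $n$ and $M$. Fix $M$ so that
$|Z_n|\leq|\mathcal{E}|/2$ for all $n$.

Take $k\in\mathcal{E}\setminus Z_n$ and consider the free solution
$w(t)=e^{ikA(t-s_n)}f(s_n)$. Write
$P_{N_n}w=\sum_j\alpha_je^{ik\lambda_jt}e_j$. By Lemma \ref{minor},
\[
\int_{J_n}b\|\Sigma P_{N_n}w\|^2\geq
\sum_{i,j}\alpha_j\overline{\alpha_i}\,\langle G_le_j,e_i\rangle\,
\beta_n\bigl(k(\lambda_j-\lambda_i)\bigr).
\]
The terms with $\lambda_i=\lambda_j$ add up to at least
$g_0M_n\sum|\alpha_j|^2$. In all other terms, $|\lambda_j-\lambda_i|$ is
an integer between $1$ and $2N_n$. By Schur's test and the definition of
$Z_n$, their sum has modulus at most $\frac12g_0M_n\sum|\alpha_j|^2$.
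Using \eqref{split} and the triangle inequality, we conclude that
\begin{equation}\label{obs}
\Bigl(\int_{J_n}b\|\Sigma w\|^2\Bigr)^{1/2}\geq c_0\sqrt{M_n}.
\end{equation}

Let $d_n(k)=\int_{J_n}b\|\Sigma f\|^2$. By Duhamel's formula,
\[
\|f(t)-w(t)\|\leq\int_{J_n}b\|\Sigma f\|\leq\sqrt{M_nd_n},\qquad t\in J_n .
\]
So the left side of \eqref{obs} is at most $(1+M_n)\sqrt{d_n}$, and
\[
d_n(k)\geq\frac{c_0^2}{4M_n},\qquad k\in\mathcal{E}\setminus Z_n .
\]
On the other hand, $\sum_nd_n(k)\leq1/2$ for every $k$ by \eqref{energy}.
Integrating over $\mathcal{E}$, we obtain
\[
\frac{|\mathcal{E}|}2\geq\sum_{n\geq1}\int_{\mathcal{E}\setminus Z_n}d_n(k)\,dk
\geq\frac{|\mathcal{E}|}2\sum_{n\geq1}\frac{c_0^2}{4M(2n+1)}=\infty .
\]
This contradiction proves the theorem.
\end{proof}

The argument uses the integer spectrum of $A$, and it does not cover
general domains. We leave this as an

{\bf Open problem.} Let $\omega$ be a nonempty open subset of a bounded
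smooth domain in $\mathbb{R}^d$, $d\geq2$. Suppose $0\leq b\leq1$ and
$\int_0^\infty b=\infty$. Is it true that, for a.e.\ $k$, the energy of
every solution of $u_{tt}-k^2\Delta u+b(t)\mathbf{1}_\omega u_t=0$ with
the Dirichlet condition tends to zero?

\section{Appendix}

The first lemma is the analytic step in Esseen's proof of the
Kolmogorov--Rogozin inequality \cite{Ess}.

\begin{lemma}\label{esseen}
Let $\nu$ be a finite measure on $[0,\infty)$ with
$m=\int\min(\tau,1)^2\,d\nu>0$. For every interval $J$ of length one,
\[
\int_J\exp\Bigl(-\int\sin^2(k\tau)\,d\nu(\tau)\Bigr)dk\lesssim m^{-1/2}.
\]
\end{lemma}

\begin{proof}
Apply Jensen's inequality with the probability measure
$m^{-1}\min(\tau,1)^2\,d\nu$. It reduces the claim to the same bound for
\[
\int_J\exp\Bigl(-\frac{m\sin^2(k\tau)}{\min(\tau,1)^2}\Bigr)dk,\qquad\tau>0 .
\]
We have
$|\sin(k\tau)|\geq\frac2\pi\tau\,\mathrm{dist}(k,\pi\tau^{-1}\mathbb{Z})$.
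The interval $J$ meets at most $2+\tau/\pi$ of the intervals of length
$\pi/\tau$ centered at the points of this lattice. Each of them
contributes at most a Gaussian integral, which is
$\lesssim\min(\tau,1)/(\tau\sqrt m)$. Since
$(2+\tau)\min(\tau,1)\leq3\tau$, the lemma follows.
\end{proof}

The second lemma is the standard Cauchy integral argument for commutators
from \cite{CRW}.

\begin{lemma}\label{comm}
Let $\Gamma\geq I$ be self-adjoint with an orthonormal eigenbasis, and
let $\Sigma$ be bounded and self-adjoint. If
$\|\Gamma^r\Sigma\Gamma^{-r}\|\leq C$ for some $r>0$, then
$[\Sigma,\log\Gamma]$ extends to an operator of norm at most $C/r$.
\end{lemma}

\begin{proof}
Let $f,h$ be unit vectors that are finite combinations of eigenvectors.
The function
\[
\Phi(z)=\langle\Sigma\Gamma^{-z}f,\Gamma^{\bar z}h\rangle
\]
is entire and bounded in the strip $|\Re z|\leq r$. We have $|\Phi|\leq C$
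on the line $\Re z=r$ by assumption, and on the line $\Re z=-r$ by taking
adjoints. The three lines theorem extends this bound to the strip. By
Cauchy's estimate,
$|\langle[\Sigma,\log\Gamma]f,h\rangle|=|\Phi'(0)|\leq C/r$.
\end{proof}

\end{document}
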